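\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb}

\newcommand\cccc{{\mathfrak c}}
\newcommand\lh{\mathrm{lh}}
\newcommand\res{\mathord{\upharpoonright}}
\newcommand\cat{^{\mathord{\frown}}}
\newcommand\lw{^{<\omega_1}}
\newcommand\om{^{\omega_1}}
\newcommand\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newenvironment{proof}{\textbf{Proof.}}{\hfill$\square$\medskip}
\newenvironment{proofof}[1]{\medskip\textbf{Proof of #1.}}{\hfill$\square$\medskip}

\begin{document}

\title{Weird Continua from Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hart and Kunen proved that CH yields a separable first countable continuum
of weight $\aleph_1$ in which no perfect set is totally disconnected.
We give a short proof, cutting the space out of a cube by one condition
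for each node of a tree.  With $2^{\aleph_0}$ as the bound on the weight,
the proof needs only $2^{\aleph_0}<2^{\aleph_1}$, and it needs this only
for first countability.
\end{abstract}

\section{Introduction}
\label{sec-intro}

Throughout, spaces are Hausdorff, $\cccc=2^{\aleph_0}$, and a
\emph{perfect} set is a nonempty closed set without isolated points.
The following notion comes from Hart and Kunen \cite{HK1}:

\begin{definition}
A compact space is \emph{weird} iff it has perfect subsets
\textup(that is, it is not scattered\textup), but none of them is
totally disconnected.
\end{definition}

Such a space contains no Cantor set, so its weight is uncountable.
Fedorchuk \cite{FED2} and Fedorchuk, Ivanov, and van Mill \cite{FIVM}
obtained examples from CH; these have no nontrivial convergent sequences.
By \cite{HK1}, a hereditarily Lindel\"of example exists under
$\diamondsuit$, but not under PFA.  The main result of \cite{HK2}
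(Theorem 1.3 there) is:

\begin{theorem}[Hart and Kunen]
\label{thm-HK}
If CH holds, then some weird space of weight $\aleph_1$ is connected,
separable, and first countable.
\end{theorem}

Our purpose is to give a short proof of this.  The proof yields more:

\begin{theorem}
\label{thm-main}
In ZFC, there is a connected separable weird space of weight at most
$\cccc$.  If $2^{\aleph_0}<2^{\aleph_1}$, then there is one which is
also first countable.
\end{theorem}

Theorem \ref{thm-HK} follows at once, since CH gives
$\cccc=\aleph_1<2^{\aleph_1}$ and the weight cannot be countable.
We do not know of an earlier source for either assertion of
Theorem \ref{thm-main}.

The proof in \cite{HK2} builds a binary tree of inverse limits, expanding
one point to an interval at each step, subject to seventeen requirements.
Trees of Bernstein sets govern which points may be expanded later,
countable families of closed sets are carried along to keep maps
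irreducible, and a weak diamond principle selects a first countable limit.
We keep the outline of that proof.  Points are expanded by $\sin(1/x)$
curves, irreducibility forces each perfect set to contain a connected
fibre, and a counting argument finds a first countable space among
$2^{\aleph_1}$ candidates.

Three changes remove the bookkeeping.  First, we index the coordinates by
the nodes of a tree rather than by ordinals.  Points then correspond to
branches, and the space is first countable as soon as the tree has no
uncountable branch.  Second, each new coordinate is a function of the
\emph{distance} to the point being expanded.  It therefore oscillates on
every nondegenerate continuum through that point, and irreducibility
is automatic.  Third, the demand that a perfect set makes on a node can
be stated without mentioning the space.  So all choices are made in
advance, by one selection of distinct representatives.

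The ingredients have their own history.  Expansions of this kind
(resolutions), their iteration, and the use of fibres which a continuum
cannot enter without containing them go back to Fedorchuk; see
\cite{FED1,FED2} and the survey \cite{WAT}.
Lemma \ref{lemma-points} is a connected analog of the description of the
ultrafilters on Koszmider's $T$-algebras \cite{KOS1}.
Lemma \ref{lemma-choice} is a diagonalization in the style of Bernstein;
Koszmider \cite[\S3]{KOS2} uses a similar one for a single round of
resolutions.  Lemma \ref{lemma-gregory} is the counting argument of
Gregory \cite{GRY}, which also underlies Devlin and Shelah \cite{DS}.

Section \ref{sec-trees} gives the counting argument, and
Section \ref{sec-cont} assigns a continuum to every tree.
Theorem \ref{thm-main} is proved in Section \ref{sec-weird}, and
Section \ref{sec-rem} comments on the weight.
Beyond elementary topology and cardinal arithmetic, no result is quoted
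in the proof.

\section{Trees}
\label{sec-trees}

Let $I=[0,1]$.  A \emph{sequence} will be an element $s$ of
$I^{\le\omega_1}$, and $\lh(s)$ is its length.
Note that $|I\lw|=\cccc$.

\begin{definition}
A \emph{tree} is a nonempty $T\subseteq I\lw$ which is closed under
initial segments.  $T^+$ is the set of sequences all of whose proper
initial segments lie in $T$.  An \emph{exit} of $T$ is an element of
$T^+\setminus T$.
\end{definition}

Every $s\in T^+$ extends to an exit: append zeros until the sequence
leaves $T$.  The exits of length $\omega_1$ are the uncountable branches
of $T$.  If $T$ is countable, then the lengths of its exits are bounded
below $\omega_1$.

\begin{definition}
\label{def-Tg}
Given $\Psi:I\lw\to I$ and $g\in I\om$, let $T_g$ be the tree
\[
\{t\in I\lw : \Psi(t\res\xi)=g(\xi)\text{ whenever }0<\xi\le\lh(t)\}\ .
\]
\end{definition}

\begin{lemma}
\label{lemma-gregory}
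If $2^{\aleph_0}<2^{\aleph_1}$, then for every $\Psi$ there is a $g$
such that all exits of $T_g$ have countable length.
\end{lemma}
\begin{proof}
Otherwise, choose for each $g\in I\om$ an exit $g'\in I\om$ of $T_g$.
Put $g_0=g$ and $g_{n+1}=(g_n)'$.  Then
\[
g_n(\xi)=\Psi(g_{n+1}\res\xi)\qquad(n\in\omega,\ 0<\xi<\omega_1)\ .
\]
By induction on $\xi$, simultaneously for all $n$, the values $g_n(\xi)$
are determined by $\langle g_n(0):n\in\omega\rangle$.  Hence
$g\mapsto\langle g_n(0):n\in\omega\rangle$ is a 1-1 map from $I\om$ into
$I^\omega$, contradicting $2^{\aleph_0}<2^{\aleph_1}$.
\end{proof}

\section{Some Continua}
\label{sec-cont}

For each $\alpha<\omega_1$, fix a metric inducing the product topology
on $I^\alpha$; we write $d$ for all of these metrics.

\begin{definition}
\label{def-follow}
Let $T$ be a tree, $p\in I^T$, and $s\in T^+$.  Put
\[
p[s]=\langle p(s\res\xi):\xi<\lh(s)\rangle\ .
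\]
Then $p$ \emph{follows} $s$ iff $p[s]=s$.
If $\lh(s)<\omega_1$, let $\rho_s(p)=d(p[s],s)$.
\end{definition}

So $\rho_s$ is continuous, and it vanishes exactly at the points which
follow $s$.  Both $p[s]$ and $\rho_s(p)$ depend only on the values of $p$
at the proper initial segments of $s$, which is why $T$ is omitted from
the notation.

Suppose that each $t\in I\lw$ has been given a strictly decreasing
sequence of positive \emph{radii} $\eps^t_n\to0$.  These are arbitrary
in this section, and will be chosen in the next.
List the rationals in $I$ as $\{r_n:n\in\omega\}$, and use linear
interpolation to get a continuous $\varphi_t:(0,\infty)\to I$ with
$\varphi_t(\eps^t_n)=r_n$ for all $n$.

\begin{definition}
For a tree $T$, let
\[
X_T=\big\{p\in I^T:\ \forall t\in T\
[\,\rho_t(p)>0\ \rightarrow\ p(t)=\varphi_t(\rho_t(p))\,]\big\}\ .
\]
When $T$ is understood and $s\in T^+$, let
$X^s=\{p\in X_T: p\text{ follows }s\}$.
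\end{definition}

In words, the coordinate $p(t)$ is free if $p$ follows $t$, and otherwise
it is computed from the earlier coordinates.  The condition at each $t$
fails on an open set, so $X_T$ is compact.
If $S\subseteq T$ is a tree and $p\in X_T$, then $p\res S\in X_S$.
The sets $X^s$ are closed and shrink as $s$ is extended:
$X^\emptyset=X_T$, and $X^{t\cat x}=\{p\in X^t:p(t)=x\}$ for $t\in T$
and $x\in I$, and $X^s=\bigcap_{\xi<\lh(s)}X^{s\res\xi}$ when $\lh(s)$
is a limit.

\begin{lemma}
\label{lemma-points}
Each point of $X_T$ follows exactly one exit of $T$, and each exit is
followed by exactly one point of $X_T$.  In particular,
$X^s\ne\emptyset$ for all $s\in T^+$.
\end{lemma}
\begin{proof}
Given $p$, run the recursion $b(\xi)=p(b\res\xi)$ until $b$ leaves $T$.
The result is an exit $b$, and the sequences which $p$ follows are just
the initial segments of $b$.

Conversely, fix an exit $b$.  If $t\in T$ is not an initial segment of
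$b$, then, since $b\notin T$, there is a least $\xi$ with
$t(\xi)\ne b(\xi)$.  Any $p$ following $b$ has
$p(t\res\xi)=b(\xi)\ne t(\xi)$, and hence $\rho_t(p)>0$.
Thus $p\in X^b$ iff for all $t\in T$:
\[
p(t)=
\begin{cases}
b(\lh(t)) & \text{if } t\subset b,\\
\varphi_t(\rho_t(p)) & \text{otherwise.}
\end{cases}
\]
By recursion on $\lh(t)$, these equations have exactly one solution.
\end{proof}

\begin{lemma}
\label{lemma-conn}
If $t\in T$, then $X^t$ is infinite and connected.
\end{lemma}
\begin{proof}
It is infinite because it contains the disjoint nonempty sets
$X^{t\cat x}$ for $x\in I$.  Suppose that $X^t$ is the union of disjoint
nonempty closed sets $A,B$.  By compactness and Zorn's Lemma, there is
a maximal $s\in T^+$ extending $t$ such that $X^s$ meets both $A$ and
$B$.  Since $X^s$ is not a singleton, $s$ is not an exit, so $s\in T$.
The sets $\{p(s):p\in A\cap X^s\}$ and $\{p(s):p\in B\cap X^s\}$ are
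closed and nonempty, and they cover $I$, so they share a point $x$.
Then $s\cat x$ contradicts the maximality of $s$.
\end{proof}

\begin{definition}
A set $H\subseteq X_T$ \emph{fills} $t\in T$ iff $H$ meets
$X^{t\cat x}$ for every $x\in I$.
\end{definition}

\begin{lemma}
\label{lemma-fill}
If $H\subseteq X_T$ is closed, $t\in T$, and $\eps^t_n\in\rho_t(H)$ for
all but finitely many $n$, then $H$ fills $t$.
\end{lemma}
\begin{proof}
The compact set $\{(\rho_t(p),p(t)):p\in H\}$ contains $(\eps^t_n,r_n)$
for all but finitely many $n$, so it contains $\{0\}\times I$.
\end{proof}

The next lemma says that the map $p\mapsto p(t)$ from $X^t$ onto $I$ is
irreducible.

\begin{lemma}
\label{lemma-irred}
If $H\subseteq X_T$ is closed and fills $t\in T$, then $X^t\subseteq H$.
\end{lemma}
\begin{proof}
If not, then by Lemma \ref{lemma-points} some $s\in T^+$ extending $t$
has $X^s\cap H=\emptyset$.  Take such an $s$ of least length.
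Since $H$ fills $t$, we have $\lh(s)>\lh(t)+1$, and by compactness
$\lh(s)$ is not a limit.  So $s=u\cat x$, where $t\subsetneq u\in T$.
We shall show that $H$ fills $u$, which is a contradiction.

First, $\rho_u(X^t)\subseteq\rho_u(H)$.  To see this, let $S$ be the
tree of proper initial segments of $u$, and fix $q\in X^t$.
Then $q\res S$ follows an exit $v$ of $S$.  This $v$ extends $t$, because
$t\in S$ and $q$ follows $t$.  Also, $\lh(v)\le\lh(u)<\lh(s)$, so some
$p\in H$ follows $v$.  Lemma \ref{lemma-points}, applied to $S$, gives
$p\res S=q\res S$, and hence $\rho_u(p)=\rho_u(q)$.

Next, $\rho_u(X^t)$ is an interval, by Lemma \ref{lemma-conn}.
It contains $0$, since $X^u\subseteq X^t$.  It also contains a positive
number, since $\rho_u>0$ on $X^{t\cat y}$ when $y\ne u(\lh(t))$.
So it contains all but finitely many of the $\eps^u_n$, and $H$ fills
$u$ by Lemma \ref{lemma-fill}.
\end{proof}

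\begin{corollary}
\label{cor-space}
$X_T$ is an infinite separable continuum of weight at most $\cccc$.
If all exits of $T$ have countable length, then $X_T$ is first countable.
\end{corollary}
\begin{proof}
The first assertion, apart from separability, follows from
Lemma \ref{lemma-conn} and $|T|\le\cccc$.  Choose $p_n\in X_T$ with
$p_n(\emptyset)=r_n$.  By compactness, the closure of
$\{p_n:n\in\omega\}$ fills $\emptyset$, so it is all of $X_T$ by
Lemma \ref{lemma-irred}.  Finally, if $p\in X_T$ follows an exit $b$ of
countable length, then $\{p\}=X^b$ is the zero set of $\rho_b$, and a
$G_\delta$ point of a compact space has countable character.
\end{proof}

\section{A Weird Space}
\label{sec-weird}

It remains to choose $\Psi$ and the radii.  Observe that the next
definition involves neither of them.

\begin{definition}
Let $S$ be a countable tree, $F$ a closed subset of $I^S$, and
$0<\alpha<\omega_1$.  Then $N(S,F,\alpha)$ is the set of all exits $t$ of
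$S$ such that $\lh(t)=\alpha$ and $\rho_t(F)$ contains arbitrarily small
positive numbers.
\end{definition}

\begin{lemma}
\label{lemma-choice}
One can choose $\Psi:I\lw\to I$ and the radii so that whenever
$|N(S,F,\alpha)|=\cccc$ and $x\in I$, some $t\in N(S,F,\alpha)$
satisfies $\Psi(t)=x$ and $\eps^t_n\in\rho_t(F)$ for all $n$.
\end{lemma}
\begin{proof}
There are $\cccc$ countable trees $S$, and each $I^S$ has $\cccc$ closed
subsets.  So there are at most $\cccc$ quadruples $(S,F,\alpha,x)$ with
$|N(S,F,\alpha)|=\cccc$.  List them in type at most $\cccc$, and assign
to each in turn a $t\in N(S,F,\alpha)$ not used before.  For this $t$,
set $\Psi(t)=x$ and choose the radii in $\rho_t(F)$.  For the unused
$t$, set $\Psi(t)=0$ and $\eps^t_n=2^{-n}$.
\end{proof}

Fix such a choice.  It determines the trees $T_g$ and the spaces
$X_{T_g}$.

\begin{lemma}
\label{lemma-weird}
$X_{T_g}$ is weird for every $g\in I\om$.
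\end{lemma}
\begin{proof}
Let $T=T_g$.  Being an infinite continuum, $X_T$ is itself perfect.
Let $H$ be any perfect subset of $X_T$.

Choose basic open sets $U_\sigma\subseteq I^T$ for
$\sigma\in2^{<\omega}$, each meeting $H$, so that
$\overline{U_{\sigma\cat0}}$ and $\overline{U_{\sigma\cat1}}$ are
disjoint subsets of $U_\sigma$.  Let $S\subseteq T$ be a countable tree
containing all the coordinates on which these sets depend, and let
\[
F=\{p\res S:p\in H\}\subseteq X_S\ .
\]
For each $f\in2^\omega$, compactness gives a point of
$H\cap\bigcap_n U_{f\res n}$, and these points have distinct
restrictions to $S$.  Thus $F$ is a compact metrizable space of size
$\cccc$, so it has $\cccc$ non-isolated points.

Apply Lemma \ref{lemma-points} to $S$.  Each non-isolated $y\in F$
follows an exit $t$ of $S$, and $y$ is the only zero of $\rho_t$ in $F$.
Hence $t\in N(S,F,\lh(t))$, and distinct $y$ give distinct $t$.
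Only countably many lengths occur, and $\mathrm{cf}(\cccc)>\omega$, so
$|N(S,F,\alpha)|=\cccc$ for some $\alpha$.

By Lemma \ref{lemma-choice}, there is a $t\in N(S,F,\alpha)$ with
$\Psi(t)=g(\alpha)$ whose radii all lie in $\rho_t(F)=\rho_t(H)$.
The proper initial segments of $t$ lie in $S\subseteq T_g$, so
$\Psi(t)=g(\alpha)$ puts $t$ in $T_g$.  Now $H$ fills $t$ by
Lemma \ref{lemma-fill}, so $X^t\subseteq H$ by Lemma \ref{lemma-irred}.
By Lemma \ref{lemma-conn}, $H$ is not totally disconnected.
\end{proof}

\begin{proofof}{Theorem \ref{thm-main}}
By Corollary \ref{cor-space} and Lemma \ref{lemma-weird}, every
$X_{T_g}$ is a connected separable weird space of weight at most $\cccc$.
If $2^{\aleph_0}<2^{\aleph_1}$, take $g$ as in
Lemma \ref{lemma-gregory}; then $X_{T_g}$ is first countable by
Corollary \ref{cor-space}.
\end{proofof}

\section{Remarks}
\label{sec-rem}

The passage from Theorem \ref{thm-main} to Theorem \ref{thm-HK} uses CH
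to turn the bound $\cccc$ into $\aleph_1$.  Here
$2^{\aleph_0}<2^{\aleph_1}$ would not suffice, for any construction.
Indeed, by \cite[Proposition 5.3]{HK2}, a weird space has weight at least
$\mathrm{cov}(\mathcal M)$, the least number of meager sets covering the
line, and $\aleph_1<\mathrm{cov}(\mathcal M)$ is consistent with
$2^{\aleph_0}<2^{\aleph_1}$.

Hart and Kunen also prove a separate result about forcing
\cite[Theorem 1.5]{HK2}: for each infinite continuum without a Cantor
subset, there is a proper forcing extension with no new reals in which
the corresponding compactum is not first countable.  That result applies
to the spaces $X_{T_g}$, and we have not reproved it.
Nor does our argument settle their question whether CH suffices for a
hereditarily Lindel\"of weird space.

\end{document}
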